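# Certifying genuine multipartite entanglement of any number of modes of a quantum optical frequency comb

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a homodyne test that certifies genuine $N$-partite entanglement of the dual-rail quantum wire, and of its lattice generalizations, for every $N$ and without assuming that the state is Gaussian. The test counts rare large values of the nullifiers. It requires 1.51 dB of squeezing, whereas the standard criterion requires 3 dB to prove only full inseparability. The number of runs is polynomial in $N$. For the wire, we prove that the threshold and the exponent of this polynomial are both optimal among tests based on nullifiers.

---

*Introduction.*—Einstein-Podolsky-Rosen (EPR) pairs [1] can be joined by beam splitters into continuous-variable (CV) cluster states of very many modes. Proving that all these modes are entangled together is a separate problem. A state is *fully inseparable* if it is entangled across every bipartition, or cut. Such a state may still be *biseparable*, i.e., a mixture of states that are each separable across some cut, or a limit of such mixtures. It can then be prepared without ever entangling all the modes. A state that is not biseparable has *genuine multipartite entanglement* (GME) [2].

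In 2013, dual-rail wires were generated over 10,000 temporal modes [3] and, by Chen, Menicucci, and Pfister, over 60 simultaneously available modes of a frequency comb [4]. One million temporal modes followed in 2016 [5]. These works established full inseparability with the van Loock-Furusawa criterion [6], at a threshold of 3 dB of squeezing. The two-dimensional states of 2019 had thresholds of 3 dB [7] and 4.5 dB [8], and a 2026 microwave experiment explicitly leaves GME unproven [9]. Second-moment criteria for GME exist [2,10–12], but they miss some Gaussian states [13]. The laboratory demonstrations surveyed in Ref. [12] involve at most four modes.

In 2026, Yang *et al.* [14] and Shchukin and van Loock [15] proved the conjecture [16] that every fully inseparable Gaussian state has GME. Exact Gaussianity cannot be verified from finite data, however. Reference [15] also shows that GME inferred from entangled Gaussian two-mode marginals survives small enough errors, but gives no value for the tolerance.

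In this Letter, we give an explicit GME test for cluster states of any size, valid for arbitrary input states. Its squeezing threshold is independent of $N$ and is half, in decibels, that of Refs. [3–5]. We bound its error tolerance and number of runs, and prove converse bounds for the wire. The work is theoretical and reports no new data.

*Principle of the test.*—We use $Q=a+a^\dagger$ and $P=i(a^\dagger-a)$, so the vacuum variance is 1. Take a finite, connected, simple, bipartite graph of degree at most $D$, with an EPR pair on each link. At a vertex $x$ of degree $d_x$, a real balanced beam splitter mixes the incoming modes into $d_x$ output modes, called a macronode [17,18]. Each of the $N$ output modes is a separate party.

The end of link $k$ at $x$ is then a unit vector $o_{x,k}\in\mathbb R^N$, with entries $\pm d_x^{-1/2}$ on macronode $x$ and zero elsewhere. These vectors form an orthonormal basis. For the link $k$ joining $x$ and $x'$, define

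$$
n_k=\frac{o_{x,k}-o_{x',k}}{\sqrt2},\qquad \Pi_-=\sum_k n_kn_k^T,\qquad \Pi_+=I-\Pi_- .
$$

The matrix $G=\Pi_+-\Pi_-$ swaps the two ends of each link. Let $\Sigma$ be the diagonal matrix equal to $+1$ and $-1$ on the two sublattices.

The *target state* is the centered Gaussian state with $Q$ covariance

$$
\gamma=v\,\Pi_-+w\,\Pi_+ , \tag{1}
$$

$P$ covariance $\Sigma\gamma\Sigma$, and no $Q$–$P$ correlations. Here $v<1$ is the squeezed variance and $w\ge1/v$ the antisqueezed one. Squeezing parameter $r$ and efficiency $\eta$ give $v,w=1-\eta+\eta e^{\mp2r}$.

The dual-rail wire is the path with macronodes $0,\dots,\ell$, where link $k$ joins $k-1$ and $k$. It has $N=2\ell$ modes. It describes any $\ell$ consecutive EPR pairs of the comb of Ref. [4], keeping at each end frequency only the $\pm45^\circ$ polarization that belongs to those pairs. The quad-rail square lattice [17,18] is the case $d_x=4$, with boundary links ending on single modes.

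Variances fail to show GME in long wires because a mixture can break a different link in each run. Each link is then rarely broken, and its variance barely changes. The tails of the distributions behave differently. Wherever the cut lies, some local observable must exceed a level $L$ at least as often as vacuum noise does, with probability

$$
T(L)=\operatorname{erfc}(L/\sqrt2).
$$

In the target state these observables are all squeezed. For $L$ of order $\sqrt{\ln N}$, their combined probability of exceeding $L$ is therefore below $T(L)$.

The bound for a single cut rests on partial transposition, as in Refs. [6,19]. Nonquadratic functions of EPR variables were used for bipartite tests in Refs. [20,21], and combinations of nullifiers were used for full inseparability in Ref. [7].

*Measurement scheme.*—In each run, draw a uniformly random phase $\theta$, independently of the source, and measure

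$$
X_j=Q_j\cos\theta+\Sigma_{jj}P_j\sin\theta
$$

on every mode. The variables $\xi_k=n_k\cdot X$ are, up to normalization, the generalized-quadrature nullifiers of Ref. [4], where $\theta$ is set by the modulator phase. In the target state, $X$ is a centered Gaussian vector of covariance $\gamma$ for every $\theta$.

Given a list $\mathcal U$ of $M$ real vectors, a run raises an *alarm* if $|u\cdot X|>L$ for some $u\in\mathcal U$. The test counts alarms. It trusts the calibration of the homodyne detectors and assumes nothing about the state.

One may instead measure a single, randomly chosen $u\cdot X$ per run, at the cost of $M$ times more runs. For the wire this needs one detector with a three-tone local oscillator.

*Results.*—We obtain *(i)* an inequality obeyed by all biseparable states, *(ii)* the squeezing and number of runs that suffice to violate it, and *(iii)* limits on all other tests. The supplemental material contains the proofs.

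*(i) Inequality.* Every biseparable state of the $2\ell$ modes of the wire satisfies, for all $L>0$,

$$
\Pr\Big[\max_{1\le k\le\ell}\Big(|\xi_k|\cos\tfrac\pi8+|\xi_{k+1}|\sin\tfrac\pi8\Big)>2^{-1/4}L\Big]\ \ge\ T(L), \tag{2}
$$

where $\xi_{\ell+1}=0$. The right-hand side does not depend on $N$.

More generally, each lattice above has an explicit list of local vectors, with $M=O(N)$ at fixed $D$, such that every biseparable state satisfies

$$
\Pr(\text{alarm})\ge T(L). \tag{3}
$$

For the wire, $M=N-1$. In the target state, every $u\cdot X$ has variance at most $V$, where $V$ depends on which of two lists is used:

- The *nullifier list* contains only combinations of the $n_k$ and has $V=\sqrt2\,v$. It gives Eq. (2).
- The *optimized list* uses the value of $w$ and has $V=\nu<\sqrt2\,v$, where $\nu$ is the positive root of

$$
\nu^2+\frac{w-v}{\sqrt2}\,\nu=vw. \tag{4}
$$

*(ii) Violation.* Suppose $V<1$, and set

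$$
\kappa=\frac{V}{1-V},\qquad L^2=2\kappa\ln(4M). \tag{5}
$$

The target state then raises an alarm with probability at most $T(L)/4$. Hence every state at trace distance less than $3T(L)/4$ from it has GME.

Declare GME if $R$ runs yield fewer than $RT(L)/2$ alarms. The probabilities of certifying a biseparable source and of failing to certify the target are both at most $\epsilon$ for

$$
R=\Big\lceil\frac{12\ln(1/\epsilon)}{T(L)}\Big\rceil=O\big(N^{\kappa}\sqrt{\ln N}\,\ln(1/\epsilon)\big). \tag{6}
$$

This holds even if the biseparable source adapts its state to earlier outcomes.

Nullifiers therefore certify GME for every $N$ as soon as

$$
v<1/\sqrt2\qquad(1.51\text{ dB}). \tag{7}
$$

The optimized list does so whenever $\nu<1$, that is,

$$
w-v>\sqrt2\,(vw-1). \tag{8}
$$

Under pure loss, $w-v=4\eta\sinh r\cosh r$ and $vw-1=4\eta(1-\eta)\sinh^2r$. Equation (8) becomes $(1-\eta)\tanh r<1/\sqrt2$, so any nonzero squeezing suffices when $\eta\ge0.3$.

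As an example, take $N=60$ and the raw squeezing of 3.2 dB reported in Ref. [4], so that $\sqrt2\,v\simeq0.677$. At $L=5$, Eq. (2) requires an alarm probability of at least $5.7\times10^{-7}$. The target gives at most $59\,T(6.077)<7.3\times10^{-8}$. In $5\times10^7$ runs, a biseparable source averages more than 28 alarms and the target fewer than 3.7. Accepting at most 10 alarms certifies the target with probability above 99%, and a biseparable source with probability below $10^{-4}$.

*(iii) Limits on other tests.* The following statements concern the wire with $\ell\ge2$. Write $\mu=\sqrt{vw}$.

First, the thresholds are exact. If Eq. (8) fails, the target is separable across a cut. This happens for every $v>1/\sqrt2$ once $w$ is large enough, so Eq. (7) cannot be improved.

Second, variances cannot replace tails. If $\mu>1$ and

$$
\ell\ge\frac{\mu/v-1}{\mu-1}, \tag{9}
$$

some biseparable state has the same covariance matrix as the target. In the example, this is so whenever the antisqueezing exceeds 3.6 dB. A criterion using only first and second moments of nullifiers needs $v\le2/N$, or about 14.8 dB for 60 modes.

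Third, the polynomial cost is unavoidable. Let $\Delta$ be the trace distance from the target to the biseparable set. For fixed $v,w$ with $\mu>1>\nu$,

$$
\Omega\!\left(\frac{N^{-\nu/(1-\nu)}}{\sqrt{\ln N}}\right)\le\Delta\le O\!\left(N^{-\kappa'}(\ln N)^{3+2\kappa'}\right), \tag{10}
$$

where

$$
\kappa'=\frac{\operatorname{artanh}(\nu/\mu)}{\operatorname{artanh}(1/\mu)-\operatorname{artanh}(\nu/\mu)} .
$$

Any test needs $\Omega(1/\Delta)$ copies, even with collective non-Gaussian measurements. At fixed $v<1/\sqrt2$,

$$
\lim_{w\to\infty}\kappa'=\frac{\sqrt2\,v}{1-\sqrt2\,v}, \tag{11}
$$

which is the exponent achieved by Eq. (2). No test has a smaller exponent for all $w$, and no test that measures only nullifiers has a smaller exponent for any $w$.

*Conclusion.*—Counting large nullifier values certifies GME of CV cluster states of any size, with less squeezing than has been used to certify their full inseparability. For the wire, Eq. (8) is necessary and sufficient for GME. Noisy chains of finite-dimensional isotropic pairs become biseparable beyond a finite length [22], whereas the distance of the lossy wire from biseparability falls only polynomially.

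Applying the test requires new, run-by-run data, since the variance traces of Ref. [4] do not record tails. Non-Gaussian noise in the source cannot invalidate a certification, but it can prevent one: the example needs nearly Gaussian tails out to six standard deviations. We have not determined the optimal threshold for lattices other than the wire, nor closed the gap in Eq. (10) at finite $w$.

---

# Appendix: Supplemental material

## I. Tails of separable states

### A. One mode

We first show that the phase-averaged quadrature of any single-mode state exceeds $L\ge0$ in absolute value with probability at least $T(L)$.

Phase averaging removes the off-diagonal Fock elements, so it suffices to treat Fock states. Their quadrature densities are $f_m=\phi H_m^2/m!$, where $\phi$ is the standard normal density and $H_m$ is the monic (probabilists') Hermite polynomial.

From $(\phi H_{i-1})'=-\phi H_i$ and $H_i'=iH_{i-1}$, we get $(\phi H_iH_{i-1})'/i!=f_{i-1}-f_i$. Integrating and summing over $i$ gives

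$$
\int_L^\infty(f_m-f_0)=\phi(L)\sum_{i=1}^m\frac{t_i}{i},\qquad t_i=\frac{H_i(L)H_{i-1}(L)}{(i-1)!}.
$$

Set $t_0=0$. Multiplying the recurrence $LH_i=H_{i+1}+iH_{i-1}$ by $H_i/i!$ yields

$$
t_{i+1}+t_i=L\,H_i(L)^2/i!\ge0\qquad(i\ge0).
$$

Pairing terms from the last one down shows that every partial sum $S_i=t_1+\dots+t_i$ is nonnegative. Summation by parts then gives

$$
\sum_{i=1}^m\frac{t_i}{i}=\frac{S_m}{m}+\sum_{i=1}^{m-1}S_i\Big(\frac1i-\frac1{i+1}\Big)\ge0 .
$$

Since $f_m$ is even, the claim follows.

### B. One cut

For a cut $A|B$, let $\Lambda$ be diagonal, equal to $+1$ on $A$ and $-1$ on $B$. Set $J=\Lambda\Sigma$. We show that every state $\rho$ separable across this cut obeys

$$
|u\cdot Ju|\ge1\quad\Longrightarrow\quad\Pr(|u\cdot X|>L)\ge T(L). \tag{S1}
$$

The partial transpose $\rho^{T_B}$ is a state, and transposition reverses $P_j$ on $B$ [19]. Thus $u\cdot X$ has the same distribution in $\rho$ as the operator

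$$
\sum_ju_j(Q_j\cos\theta+J_{jj}P_j\sin\theta)=be^{-i\theta}+b^\dagger e^{i\theta}
$$

has in $\rho^{T_B}$. Here

$$
b=\sum_{J_{jj}=1}u_ja_j+\sum_{J_{jj}=-1}u_ja_j^\dagger,\qquad[b,b^\dagger]=u\cdot Ju .
$$

Depending on the sign of the commutator, either $b$ or $b^\dagger$ is $\sqrt{|u\cdot Ju|}$ times a canonical annihilation operator. As $\theta$ is uniform, $u\cdot X$ is distributed as $\sqrt{|u\cdot Ju|}$ times a phase-averaged single-mode quadrature. Section I A gives Eq. (S1).

## II. Construction of the test

### A. A local vector for every cut

We construct a set $\mathcal H$ of unit vectors such that, for every cut, some $h\in\mathcal H$ satisfies

$$
Jh=\pm h,\qquad s\equiv-h\cdot Gh\ge1/\sqrt2 . \tag{S2}
$$

We use two facts. The matrix $G$ connects only opposite sublattices. Also, two modes that lie on opposite sublattices and on opposite sides of the cut have the same $J_{jj}$.

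*No macronode is split by the cut.* By connectedness, some link $k$ joins macronodes on opposite sides. Then $h=n_k$ satisfies Eq. (S2) with $s=1$.

*Some macronode $x$ is split.* For a mode $j$ of $x$ and a mode $i$ of a neighboring macronode $x'$, we have $G_{ij}^2=1/(d_xd_{x'})$. These weights are independent of $j$ and sum to 1 over $i$. One side of the cut, say $B$, therefore carries a total weight $s^2\ge1/2$.

Choose a mode $j$ of $x$ in $A$, with basis vector $e_j$. Let $g$ be the normalized restriction of $Ge_j$ to $B$, and put $h=(e_j-g)/\sqrt2$. Then $J$ is constant on the support of $h$, and $-h\cdot Gh=g\cdot Ge_j=s$.

Each mode has at most $D^2$ neighbors, so $|\mathcal H|\le(2^{D^2}+1)N$.

*The wire.* A smaller set suffices here. Let $k$ be the first macronode that contains a mode $j$ on the side opposite to macronode 0. Macronode $k-1$ then lies entirely on the side of macronode 0.

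If $k=\ell$, take $h=n_\ell$. Otherwise $e_j$ equals, up to sign, one of $(o_{k,k}\pm o_{k,k+1})/\sqrt2$, and we take

$$
h=\frac{o_{k-1,k}}{\sqrt2}-\frac{o_{k,k}\pm o_{k,k+1}}2,\qquad s=\frac1{\sqrt2}. \tag{S3}
$$

This gives $2\ell-1=N-1$ vectors.

### B. The two lists

If $Jh=\pm h$, then $\pm J\ge2hh^T-I$, because all eigenvalues of $J$ are $\pm1$. Hence

$$
|u\cdot Ju|\ge q(u)\equiv2(h\cdot u)^2-|u|^2 . \tag{S4}
$$

For each $h\in\mathcal H$ we choose one vector $u$ and rescale it to $q(u)=1$. Its variance in the target is then the scale-invariant ratio $u\cdot\gamma u/q(u)$. Note that $|\Pi_\mp h|^2=(1\pm s)/2$.

*Nullifier list.* Take $u=\Pi_-h$. Then $h\cdot u=|u|^2=(1+s)/2$, so $q(u)=s|u|^2$. The variance is $v/s\le\sqrt2\,v$.

For Eq. (S3), $h\cdot n_k=\cos^2\frac\pi8$ and $h\cdot n_{k+1}=\mp\sin\frac\pi8\cos\frac\pi8$. The rescaled vectors are therefore

$$
u=2^{1/4}\big(n_k\cos\tfrac\pi8\mp n_{k+1}\sin\tfrac\pi8\big).
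$$

The same formula with $n_{\ell+1}=0$ serves for $k=\ell$. Indeed $2^{1/4}\cos\frac\pi8>1$ gives $q(u)>1$, and the variance remains below $\sqrt2\,v$.

*Optimized list.* Let $\nu_s$ be the positive root of $\nu_s^2+s(w-v)\nu_s=vw$. Take

$$
u=(\gamma+\nu_s)^{-1}h=\frac{\Pi_-h}{v+\nu_s}+\frac{\Pi_+h}{w+\nu_s}.
$$

The equation for $\nu_s$ is equivalent to

$$
h\cdot u=\frac{1+s}{2(v+\nu_s)}+\frac{1-s}{2(w+\nu_s)}=\frac1{2\nu_s}.
$$

It follows that $u\cdot\gamma u=h\cdot u-\nu_s|u|^2=\nu_sq(u)$. Thus $q(u)>0$ and the variance is $\nu_s$. This is at most $\nu$, since $\nu_s$ decreases with $s$.

Finally, substituting $\sqrt2\,v$ in the left side of Eq. (4) gives $vw+v^2>vw$. Hence $\nu<\sqrt2\,v$.

### C. Biseparable states

By Eqs. (S2) and (S4), for every cut each list contains a vector with $|u\cdot Ju|\ge1$. By Eq. (S1), a state separable across any cut raises an alarm with probability at least $T(L)$.

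The alarm probability is the expectation of one bounded operator, which does not depend on the cut. The bound therefore extends to mixtures and to their trace-norm limits. This proves Eqs. (2) and (3).

### D. Number of runs

The function

$$
T(L)e^{L^2/2}=\sqrt{2/\pi}\int_0^\infty e^{-Lt-t^2/2}\,dt
$$

is decreasing. With $L$ from Eq. (5), the union bound gives for the target

$$
\Pr(\text{alarm})\le M\,T(L/\sqrt V)\le M\,T(L)\,e^{-L^2/(2\kappa)}=T(L)/4 . \tag{S5}
$$

Suppose the state in each run is biseparable, conditionally on the past. The alarm count then stochastically dominates a binomial variable with parameters $R$ and $T=T(L)$. By the Chernoff bound, it falls below $RT/2$ with probability at most $e^{-RT/8}$. For independent copies of the target, Eq. (S5) and the Chernoff bound show that it reaches $RT/2$ with probability at most $e^{-RT/12}$.

The standard Gaussian tail estimate gives

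$$
1/T(L)\le\sqrt{\pi/2}\,(L+1/L)\,(4M)^\kappa .
$$

This proves Eq. (6). Since $\Delta\ge3T(L)/4$, it also proves the lower bound in Eq. (10).

If one random $u$ is measured per run, the same argument applies with $T/M$ in place of $T$.

## III. Limits on other tests

### A. Exact threshold

Call two consecutive links of the wire a *cell*. A cell has four modes: the polarizations $z,y$ of its central macronode, and the outer link ends $\alpha$ (left) and $\beta$ (right). Up to sign changes of modes,

$$
G\alpha=\frac{z+y}{\sqrt2},\qquad G\beta=\frac{z-y}{\sqrt2}.
$$

Consider the cut that places $z$ and all macronodes to its left in $A$, and the rest in $B$. Every link outside the cell lies on one side.

The modes $a_\pm=(\alpha\pm z)/\sqrt2$ belong to $A$, and $b_\pm=(y\pm\beta)/\sqrt2$ belong to $B$. On each pair $(a_\pm,b_\pm)$,

$$
G=\frac1{\sqrt2}\begin{pmatrix}\pm1&1\\1&\mp1\end{pmatrix},\qquad\Lambda=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
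$$

The cell is thus a product of two two-mode Gaussian states. With $c_\pm=(w\pm v)/2$, each has $Q$ covariance $c_++c_-G$ and $P$ covariance $c_+-c_-G$.

The squared symplectic eigenvalues after partial transposition are the eigenvalues of

$$
(c_++c_-G)\,\Lambda\,(c_+-c_-G)\,\Lambda .
$$

This matrix has determinant $(vw)^2$. Since $\operatorname{tr}G=\operatorname{tr}(G\Lambda G\Lambda)=0$, its trace is $2c_+^2=2vw+(w-v)^2/2$. By Eq. (4), this equals $\nu^2+(vw/\nu)^2$. The symplectic eigenvalues are therefore $\nu$ and $vw/\nu>\nu$.

Simon's theorem [19] states that a two-mode Gaussian state is separable if and only if both these eigenvalues are at least 1. So the target is separable across this cut if $\nu\ge1$, i.e., if Eq. (8) fails.

Equation (4) gives $\nu\to\sqrt2\,v$ as $w\to\infty$, which proves the claim about $v>1/\sqrt2$.

### B. Second moments

Choose one link uniformly at random and give it the variances $(1,w/v)$ in place of $(v,w)$. Its covariance matrix is then at least that of the vacuum, so it is a mixture of coherent states. The wire is separable at that link.

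Give all other links the variances $(tv,tw)$, with

$$
t=\frac{\ell-1/v}{\ell-1}.
$$

These links are physical if $t\mu\ge1$, which is Eq. (9). The resulting mixture is biseparable. It has the covariance matrix of the target because $[1/v+(\ell-1)t]/\ell=1$.

If $v>1/\ell$, Eq. (9) holds for large enough $w$. The nullifier moments do not depend on $w$, so a biseparable state reproduces their first and second moments.

### C. A nearby biseparable state

Let $\mu>1>\nu$. The target is a product of $K=\lfloor\ell/2\rfloor$ cells, each in a state $\rho_c$, and at most one further link. We adapt the idea of Ref. [22] that a long chain almost surely contains a separable piece. An entangled Gaussian state has no exactly separable component [15], so we use an approximate one.

Let $\sigma$ be the cell state with variances $(v/\nu,w/\nu)$. Equation (4) is homogeneous, so its root for $\sigma$ is 1. By Sec. III A, $\sigma$ is separable across the cell's cut. (It is a normalized power of $\rho_c$. Such powers also appear in Ref. [14].)

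Both $\rho_c$ and $\sigma$ are obtained from four thermal modes by the same squeezing unitary, which depends only on $w/v$. The thermal variances are $\mu$ and $\mu/\nu$, respectively. The two states therefore commute. On the subspace with $i$ thermal quanta in total, their eigenvalues are $(1-\lambda)^4\lambda^i$ and $(1-\lambda')^4\lambda'^{\,i}$, where

$$
\lambda=\frac{\mu-1}{\mu+1}<\lambda'=\frac{\mu-\nu}{\mu+\nu}.
$$

In these terms, $\kappa'=\ln(1/\lambda')/\ln(\lambda'/\lambda)$.

Let $\sigma_m$ be the normalized restriction of $\sigma$ to $i\le m$. Its trace distance from $\sigma$ is the discarded weight $\delta$. This is the probability of at least $m+1$ failures in $m+4$ independent trials with failure probability $\lambda'$. Hence

$$
\delta\le\binom{m+4}3\lambda'^{\,m+1}.
$$

Comparing eigenvalues gives $\rho_c\ge p\,\sigma_m$, with $p=(1-\delta)(\lambda/\lambda')^m$. So $\rho_c=p\,\sigma_m+(1-p)\tau$ for some state $\tau$.

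Expand $\rho_c^{\otimes K}$ accordingly. In every term that contains $\sigma_m$, replace its first occurrence by $\sigma$. The term moves by $\delta$ in trace distance. It becomes separable across that cell's cut, because every other cell lies on one side. Replace the remaining term, of weight $(1-p)^K$, by the vacuum. The result is biseparable, so

$$
\Delta\le\delta+e^{-pK}.
$$

Now choose

$$
m=\left\lfloor\frac{\ln(K/\ln^2K)}{\ln(\lambda'/\lambda)}\right\rfloor .
$$

Then $\lambda'^{\,m+1}\le(K/\ln^2K)^{-\kappa'}$, so $\delta=O\big(K^{-\kappa'}(\ln K)^{3+2\kappa'}\big)$. Also $pK\ge(1-\delta)\ln^2K$, so $e^{-pK}$ decays faster than any power of $K$. This proves the upper bound in Eq. (10).

### D. Optimality of the exponent

Suppose a test on $R$ copies accepts the target with probability at least $2/3$, and every biseparable state with probability at most $1/3$. Trace distance is subadditive under tensor products, so $R\Delta\ge1/3$. By Eq. (10), $R=O(N^\zeta)$ then requires $\zeta\ge\kappa'$.

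As $w\to\infty$ at fixed $v$, we have $\mu\to\infty$ and $\nu\to\sqrt2\,v$, which gives Eq. (11). An exponent valid for all $w$ is therefore at least $\sqrt2\,v/(1-\sqrt2\,v)$.

Finally, the nullifiers $n_k\cdot Q$ and $n_k\cdot\Sigma P$ all commute, because $\Sigma$ maps the range of $\Pi_-$ onto that of $\Pi_+$. In the target they are independent Gaussian variables of variance $v$, whatever the value of $w$. A test that measures only functions of them, and succeeds for one $w$, thus succeeds for all $w$. It obeys the same bound on its exponent.
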